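# The Gravitational Billiard in a Cone Is Neither Ergodic nor Integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle bouncing under gravity inside a cone is described by an area-preserving map with two parameters, the half angle $\theta$ and the scaled angular momentum $\ell$. Simulations by Langer and Miller suggested that this map is ergodic for some parameters and close to integrable for others. We prove that its phase space is mixed for every $0<\theta<\pi/2$ and $0<|\ell|<1$. Invariant circles, elliptic islands and horseshoes all accumulate on the orbit that slides along the wall. The map therefore is never ergodic, always has positive topological entropy, and never has a nonconstant analytic first integral. We obtain an asymptotic formula for the exponentially small residues of the periodic orbits responsible. We also find the stability of the fixed point in closed form: it is elliptic at all cone angles exactly when $|\ell|>27/98$.

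## I. Introduction

Gravitational billiards display the whole range of Hamiltonian behavior in an elementary setting. The wedge of Lehtihet and Miller [2] is integrable at half angle $45^\circ$, and at larger angles it is hyperbolic [3] and ergodic [4]. The parabolic mirror is integrable [5], and the paraboloid has a similar structure [6]. Without gravity, billiards in smooth strictly convex cones are integrable [7].

Langer and Miller [1] introduced the gravitational billiard in a circular cone. They reduced it to a map $\mathcal P$ of a disc, located the fixed point, and explored the rest of phase space numerically. At $\ell=0.1$ they saw apparent ergodicity for $54^\circ\lesssim\theta\lesssim73^\circ$, while for $\ell$ near $1$ almost no chaos was visible. We know of no later result that decides ergodicity or integrability at any $\ell\ne0$.

The closest rigorous work concerns other systems. Lazutkin [8] constructed invariant circles near the boundary of a convex billiard, and Zharnitsky [9] found invariant tori in impact systems. Martín, Ramírez-Ros and Tamarit-Sariol proved that resonances near the boundary of an analytic table are exponentially small [10]. They also related the exponent numerically to complex singularities in Lazutkin's coordinate [11]. Baldomá, Florio, Leguil and Seara [12] proved that generic analytic convex billiards are chaotic. A genericity theorem does not apply to a prescribed family such as the cone, which we treat at every parameter value.

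**Theorem.** *Let $0<\theta<\pi/2$ and $0<|\ell|<1$.*

*(i) Invariant circles of $\mathcal P$ accumulate on the boundary of the disc. The fraction of a collar that they fill tends to one as the collar shrinks. In particular, $\mathcal P$ is not ergodic.*

*(ii) Every collar contains a hyperbolic horseshoe. Hence $\mathcal P$ has positive topological entropy and no nonconstant real-analytic first integral.*

*(iii) Let $x_*\in(0,\frac12)$ and $\sigma>0$ be the numbers of Lemma 1, and let*
$$\mathcal Q=\{q\in\mathbb N:\ |\cos2\pi qx_*|\ge\tfrac12\sin2\pi x_*\}.$$
*For all large $q\in\mathcal Q$ there are a hyperbolic and an elliptic orbit of period $q$, with Greene residues $R=(2-\mathrm{Tr})/4$ given respectively by*
$$R=\mp2\pi\gamma\,q\,e^{-2\pi\sigma q}\,|\cos2\pi qx_*|\,(1+o(1)).\tag{1}$$
*The constant $\gamma>0$ is independent of $\theta$ and $\ell$. The elliptic orbit lies in invariant islands, and the stable and unstable manifolds of the hyperbolic orbit cross.*

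The set $\mathcal Q$ contains one of any two consecutive integers, because $\sin2\pi x_*\le|\cos2\pi qx_*|+|\cos2\pi(q+1)x_*|$.

Part (i) is of Lazutkin's type, and the main work lies in (ii) and (iii). We use complex matching, as developed by Lazutkin and Gelfreich for the standard map [13], and the horn maps of Écalle and Voronin [14]. The last step adapts Ushiki's argument against separatrix connections of entire maps [15].

Section II puts the map in normal form near the sliding orbit. Section III treats the fixed point and computes the return map near the boundary. Section IV proves the Theorem, and Section V discusses what remains open. One change of variables is constructed in the Appendix.

## II. The model and the mapping

Set the mass and the gravitational acceleration equal to one. With vertical angular momentum $L\neq0$, the cylindrical coordinates obey $\ddot\rho=L^2/\rho^3$ and $\ddot z=-1$. Introduce the coordinates along and normal to the wall,
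$$r=\rho\sin\theta+z\cos\theta,\qquad n=z\sin\theta-\rho\cos\theta .$$
The particle moves in $n\ge0$ according to
$$\ddot r=\frac{L^2\sin\theta}{\rho^3}-\cos\theta,\qquad \ddot n=-N,\qquad N=\sin\theta+\frac{L^2\cos\theta}{\rho^3},\tag{2}$$
and a collision reverses $v=\dot n$. The states of energy $E$ on the wall satisfy
$$\dot r^2+v^2=2\big(E-U(r)\big),\qquad U(r)=r\cos\theta+\frac{L^2}{2r^2\sin^2\theta}.\tag{3}$$

The parameter of [1] is $\ell=L/L_{\max}$, where $L_{\max}^2=\frac8{27}E^3\tan^2\theta$. For $0<|\ell|<1$ the surface (3) is a sphere. Its half $v\ge0$, projected to the $(r,\dot r)$ plane, is the disc of [1]. The equator $v=0$ is the *sliding orbit*, a periodic solution of $\ddot r=-U'(r)$.

Since $N\ge\sin\theta$, each flight returns to the wall transversally. Let $F$ exchange the two ends of a flight, and let $J$ change the sign of $v$. Both are analytic involutions of the sphere that fix the equator; for $F$ near the equator this follows from (4) below. The collision map is $\mathcal P=JF$. It preserves $dr\wedge d\dot r$, and it is conjugate to its inverse both by $J$ and by time reversal $\dot r\mapsto-\dot r$.

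For small $v$, each circle $v=\text{const}$ is an orbit of $\ddot r=-U'(r)$. Let $t$ be the time along it from the inner turning point, rescaled by a factor $1+O(v^2)$ so that the period does not depend on $v$. Then $(t,v)$ are analytic coordinates near the equator.

Write $N=N(t)$ for the normal force on the sliding orbit. For a flight of duration $\tau$, put $\Delta=|v|+|\tau|$. During the flight $n=O(\Delta^2)$, so the true normal force differs from the sliding one by $O(\Delta^2)$. With primes marking the next collision, integration of (2) gives
$$\begin{aligned}
0=n(\tau)/\tau&=v-\tfrac12N\tau-\tfrac16\dot N\tau^2+O(|\tau|\Delta^2),\\
v'&=-v+N\tau+\tfrac12\dot N\tau^2+O(|\tau|\Delta^2),\\
t'&=t+\tau+O(|\tau|\Delta).
\end{aligned}\tag{4}$$
These expansions also hold at complex $t$, wherever the sliding solution is holomorphic and $\rho\neq0$.

Define the Lazutkin coordinates
$$s=\beta\int_0^tN^{2/3}dt,\qquad y=2\beta\,vN^{-1/3},\tag{5}$$
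with $\beta$ chosen so that $s$ has period one. By (4), $v'/v=1+\dot N\tau/3N+O(\tau^2)$. Hence $y'=y+O(y^3)$ and $s'=s+y+O(y^2)$.

In these coordinates $J$ is $y\mapsto-y$. The identity $J\mathcal PJ=\mathcal P^{-1}$ forces the $y^2$ term of $s'$ and the $y^3$ term of $y'$ to vanish, so
$$s'=s+y+O(y^3),\qquad y'=y+O(y^4).\tag{6}$$
Time reversal is exactly $(s,y)\mapsto(-s,y)$. The area form is a constant multiple of $y(1+O(y^2))\,ds\wedge dy$.

## III. Analytical results

### A. The fixed point

This subsection is independent of the Theorem. Both $\rho^2$ and $z$ are quadratic in time, so a flight that returns to its starting value of $r$ is symmetric about its midpoint:
$$\rho^2=L^2/u^2+u^2t^2,\qquad z=z_0-t^2/2,\qquad |t|\le T .$$
Here $u$ is the horizontal speed. The flight gives a fixed point exactly when $\dot r=0$ at its ends.

Put $k=\cot\theta$, and let $2\alpha$ be the azimuthal angle swept in one flight, so that $\sin\alpha=uT/\rho$ at impact. The condition $\dot\rho+k\dot z=0$ gives $u^2=k\rho$ and $kT^2=\rho\sin^2\alpha$. Then $E=\frac12k\rho(3+\tan^2\theta\sin^2\alpha)$ and $L^2=k\rho^3\cos^2\alpha$, whence
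$$\ell^2=\frac{27\cos^2\alpha}{(3+\tan^2\theta\sin^2\alpha)^3}.\tag{7}$$
This determines a unique $\alpha\in(0,\pi/2)$.

Let $X=\sin^2\theta\sin^2\alpha$. We vary the flight at fixed $E$ and $L$ in two ways. In each case we record $(\delta\rho,\ \delta\dot\rho+k\,\delta\dot z)$ at the final impact; its components are fixed multiples of $\delta r$ and $\delta\dot r$.

- The variation $\delta u=u$, $\delta z_0=-u^2$ is even in time. It shifts the impact time by $-2T\cos^2\theta$ and gives $(a,c)=\big(-\rho(1-2X),\ kT(3-2X)\big)$.
- A unit delay of the vertical motion is odd in time. It shifts the impact time by $\sin^2\theta$ and gives $(b,d)=\big(kT\sin^2\theta,\ k(1-X)\big)$.

By parity, the linearized map sends $(a,-c)$ to $(a,c)$ and $(-b,d)$ to $(b,d)$. Its trace is $2(ad+bc)/(ad-bc)=2-12X+8X^2$, so
$$R=X(3-2X).\tag{8}$$
Thus the fixed point is elliptic exactly when $X<\frac12$. This always holds for $\theta\le45^\circ$. For $\theta>45^\circ$, (7) turns the condition into
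$$\ell^2>\frac{108\cos^6\theta\,(1-2\cos^2\theta)}{\sin^2\theta\,(1+6\cos^2\theta)^3}.$$
The right side vanishes at both ends of this range of angles. Its only critical point is at $\cos^2\theta=3/10$, where it equals $(27/98)^2$. The sharp threshold for stability at all angles is therefore $|\ell|=27/98\approx0.276$, compared with the numerical estimate $0.4$ in [1].

### B. Singularities of the sliding motion

Put $w=\rho/(L^2\cot\theta)^{1/3}$, so that $N=\sin\theta\,(1+w^{-3})$. On the sliding orbit, $w^2\dot w^2$ is a positive multiple of
$$Q(w)=-w^3+\tfrac32\big(\tan\theta/|\ell|\big)^{2/3}w^2-\tfrac12\tan^2\theta .$$
This cubic has one negative root and two positive roots $w_1<w_2$. By (5),
$$s(w)=C\int_{w_1}^w\frac{(1+w^3)^{2/3}}{w\sqrt{Q(w)}}\,dw,\qquad s(w_2)=\tfrac12,\tag{9}$$
with $C>0$. We continue (9) to the sector $0<\arg w<\pi/3$ and put $w_*=e^{i\pi/3}$.

**Lemma 1.** *The point $s_*=s(w_*)=x_*+i\sigma$ satisfies $0<x_*<\frac12$ and $\sigma>0$. As a function of $s$, the sliding motion is holomorphic with $N\ne0$ on the closed strip $|\mathrm{Im}\,s|\le\sigma$, except at $\pm x_*\pm i\sigma$ modulo one. The point $s_*$ corresponds to a simple zero $t_*$ of $N(t)$.*

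*Proof.* The intervals $(0,w_1]$, $[w_1,w_2]$ and $[w_2,\infty)$ map onto the three sides of the half-strip $0\le\mathrm{Re}\,s\le\frac12$, $\mathrm{Im}\,s\ge0$. Moreover $\mathrm{Im}\,s\to+\infty$ as $w\to0$ or $w\to\infty$ in the sector.

On the ray $\arg w=\pi/3$ we have $\mathrm{Im}\,Q>0$, and so $0<\arg Q<\pi$. There $\arg(1+w^3)$ is $0$ for $|w|<1$ and $\pi$ for $|w|>1$. The argument of $ds/d|w|$ therefore lies in $(-\pi/2,0)$ for $|w|<1$ and in $(\pi/6,2\pi/3)$ for $|w|>1$. Hence the minimum of $\mathrm{Im}\,s$ on the ray is $\sigma$, attained only at $w_*$.

By the argument principle, a value with $\mathrm{Im}\,s<\sigma$ is taken exactly once if it lies inside the half-strip, and is not taken otherwise. Near $w_*$ we have $s-s_*\sim\text{const}\,(w-w_*)^{5/3}$. A half-disc at $w_*$ thus maps onto a corner of opening $5\pi/3$ whose two edges point upward. All points just below $s_*$ are therefore taken, which forces $\sigma>0$ and $0<x_*<\frac12$.

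The inverse $w(s)$ is now holomorphic in the rectangle $(0,\frac12)\times(0,\sigma)$. The closure of its image meets the ray only at $w_*$, so it continues across the top edge except at $s_*$. It continues across the other edges by reflection. Finally, $Q(w_*)\ne0$ gives $\dot w\ne0$ at $t_*$, so the zero of $N$ is simple. ∎

Near $s_*$, the difference $t-t_*$ is holomorphic in $(s-s_*)^{3/5}$. For small $\delta_0>0$, the sliding motion therefore continues to the domain $\Sigma$ obtained from the rectangle
$$-\delta_0<\mathrm{Re}\,s<\tfrac12+\delta_0,\qquad|\mathrm{Im}\,s|<\sigma+\delta_0$$
by removing the wedge $\mathrm{Im}(s-s_*)\ge|\mathrm{Re}(s-s_*)|$ and its complex conjugate. We take $\delta_0$ so small that the wedges stay at distance more than $\delta_0$ from the lines $\mathrm{Re}\,s=0$ and $\mathrm{Re}\,s=\frac12$.

### C. The mapping near a singularity

Put $\nu=1/y$, which is approximately the number of bounces per turn, and $\psi=(s-s_*)/y$.

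**Lemma 2.** *For $s\in\Sigma$ with $\mathrm{Im}\,s>-\sigma/2$ and $|\psi|$ large, $\mathcal P$ is holomorphic and*
$$\psi'=\psi+1+O(|\psi|^{-2}),\qquad \nu'/\nu=1+O(|\psi|^{-3}).\tag{10}$$
*As $s\to s_*$ with $\psi$ bounded, the map $\psi\mapsto\psi'$ converges to the inner map $m\mapsto f(m)$ defined by*
$$\psi=\frac9{5m},\qquad m=x^2+x-2,\qquad f(m)=2-\frac1x-\frac1{x^2},\tag{11}$$
*where $x=-\frac12+\sqrt{m+9/4}$. In this limit $(\nu'/\nu)^3=d\psi'/d\psi$.*

*Proof.* Away from $s_*$ we have $|\psi|\asymp|y|^{-1}$, and (10) follows from (6). Near $s_*$ substitute
$$t=t_*+\xi,\qquad v=\tfrac16\dot N(t_*)\,\xi^2m,\qquad\tau=\xi(x-1).$$
The first line of (4) becomes $m=x^2+x-2+O(\xi)$. It determines $x$ as a holomorphic function of $(\xi,m)$ near $(0,0)$, with $x=1$ at $m=0$. The other two lines give
$$\xi'=\xi\,(x+O(\xi)),\qquad m'=2-x^{-1}-x^{-2}+O(\xi).$$

By (5), $\psi=\frac9{5m}(1+O(\xi))$. The quotients $y'/y$ and $(s'-s)/y$ are holomorphic in $(\xi,m)$ near $(0,0)$. For each $\xi\ne0$ they equal $1+O(m^3)$ and $1+O(m^2)$ by (6), and Cauchy's estimates make these bounds uniform. This proves (10).

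At $\xi=0$, the proportionality of $y^3$ and $m^3\xi^5$ gives
$$\Big(\frac{\nu'}{\nu}\Big)^3=\frac{m^3}{f(m)^3x^5}=\frac{x(x+2)^3}{(2x+1)^3}=\frac{m^2}{f(m)^2}\frac{df}{dm}=\frac{d\psi'}{d\psi}.\qquad∎$$

The inner map contains no parameters. Along its orbits $\psi_j$ we form the Fatou coordinates
$$\Phi_\pm=\lim_{j\to\pm\infty}(\psi_j-j).$$
By (10), $\Phi_\pm$ exists and equals $\psi+o(1)$ when $\pm\mathrm{Re}\,\psi\ge0$ and $|\psi|\to\infty$. Both exist, with the same asymptotics, as $\mathrm{Im}\,\psi\to-\infty$. In that region the horn map $h=\Phi_+\circ\Phi_-^{-1}$ commutes with $\psi\mapsto\psi+1$, so
$$h(\psi)=\psi+\sum_{k\ge1}c_ke^{-2\pi ik\psi}.\tag{12}$$

**Lemma 3.** *The coefficient $c_1$ is real and negative.*

*Proof.* Regard $\Phi_\pm$ as functions of $m$. From (11), $f^{-1}(m)=-f(-m)$. Hence $\Phi_-(m)=-\Phi_+(-m)$, and by reality
$$\mathrm{Im}\,\Phi_-(m)=\mathrm{Im}\,\Phi_+(-\bar m).$$

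Suppose $|x|\ge1$ and $x\neq1$, and put $u=1/x$. Then $f=2-u-u^2$ has positive real part, and
$$\mathrm{Im}\,f=-\mathrm{Im}\,u\,(1+2\,\mathrm{Re}\,u).$$
Since $\mathrm{Re}\,x\ge-\frac12$, we have $\mathrm{Re}\,u\ge-\frac12$. So $\mathrm{Im}\,f\ge0$ when $\mathrm{Im}\,x\ge0$, with strict inequality when $\mathrm{Im}\,x>0$ and $|x|>1$.

If $\mathrm{Re}\,m\ge0$, then $|x|^2+|x|\ge|m+2|\ge2$, so $|x|\ge1$. Thus $f$ maps the right half-plane into itself, and also the first quadrant into itself. Small positive $m$ are attracted to $0$, so the whole half-plane is attracted, by the Denjoy–Wolff theorem.

The relation $\Phi_+=\Phi_+\circ f-1$ now extends $\Phi_+$ to the right half-plane, and then to all points with $|x|\ge1$, $x\ne1$. The extension is real on the positive axis. In the open first quadrant $\mathrm{Im}\,\Phi_+=\lim\mathrm{Im}\,\psi_j\le0$, and the inequality is strict by the maximum principle.

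Let $G$ be the part of the second quadrant of the $m$-plane where $|x|>1$. On $G$ consider the harmonic function
$$D(m)=\mathrm{Im}\,\Phi_+(f(m))-\mathrm{Im}\,\Phi_+(-\bar m).$$
It extends continuously to the boundary, which has three pieces.

- On the imaginary axis $-\bar m=m$, so $D=0$.
- On the arc $|x|=1$, which joins $0$ to $-3$, we have $f(m)=-\bar m$, so $D=0$.
- On $(-\infty,-3)$ the point $-\bar m$ is positive and $f(m)$ lies in the open first quadrant, so $D<0$.

Also $D\to0$ at $m=0$ and at $m=\infty$, where $f\to2$. The maximum principle gives $D<0$ in $G$.

Near $m=0$ we have $D=\mathrm{Im}(\Phi_+-\Phi_-)$. In the variable $\psi$, the two sides of $G$ there are asymptotic to the lines $\mathrm{Re}\,\psi=0$ and $\mathrm{Re}\,\psi=-\frac12$, since $\psi'=-\bar\psi$ on the second side. The series in (12) therefore has negative imaginary part far down every vertical line between them. In particular it is not identically zero. Its first nonzero coefficient $c_k$ satisfies $\mathrm{Im}(c_ke^{ik\vartheta})\le0$ for all $0<\vartheta<\pi$. This forces $k=1$ and $c_1<0$. ∎

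The constant in the Theorem is $\gamma=-2\pi c_1/3$.

### D. The return map

Near the line $\mathrm{Re}\,s=a$, where $a=0$ or $a=\frac12$, use the variables $\varphi=(s-a)/y$ and $\nu$. The reflection $s\mapsto2a-s$ reverses $\mathcal P$, and it becomes $I(\varphi,\nu)=(-\varphi,\nu)$.

**Lemma 4.** *There is a holomorphic change of variables $K_a=\mathrm{id}+O(1/|\nu|)$, real on real points, such that*
$$K_a\mathcal P=K_a+(1,0),\qquad K_aI=IK_a.$$
*It is defined for large $\nu$ in a sector about the positive axis, and for $s-a$ in a fixed neighborhood of the imaginary segment $|\mathrm{Im}\,s|\le\sigma+\delta_0/2$.*

The proof is in the Appendix. Define the transition map
$$\Theta=K_{1/2}\,\mathcal P^jK_0^{-1}-(j,0),$$
where $j$ bounces carry the orbit from the first neighborhood to the second. The result does not depend on the choice of $j$, and $\Theta$ extends so as to commute with $\varphi\mapsto\varphi+1$. For a large integer $q$ put
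$$\varepsilon=qe^{-2\pi\sigma q},\qquad W=\varepsilon e^{2\pi|\mathrm{Im}\,\varphi|}.$$

**Lemma 5.** *Fix any $\Lambda>0$. For large $q$, on the set $|\nu-q|\le\Lambda$, $W\le\Lambda$,*
$$\Theta(\varphi,\nu)=\big(\varphi-A(\nu),\,B(\nu)\big)+Y(\varphi,\nu)+O(W^2).\tag{13}$$
*Here $A=\nu/2+O(1/q)$ and $B=\nu+O(1/q)$. The vector $Y=(Y_1,Y_2)$ is a combination of $e^{\pm2\pi i\varphi}$ with coefficients $O(\varepsilon)$, holomorphic in $\nu$. For real $\varphi$ and real $\nu=q+o(1)$,*
$$Y_2=2\gamma\varepsilon\sin2\pi(\varphi-qx_*)+o(\varepsilon).\tag{14}$$
*The inverse $\Theta^{-1}$ is defined on the same set and differs from $(\varphi+\nu/2,\nu)$ by a bounded amount. The constants may depend on $\Lambda$.*

*Proof.* Put $\chi=\varphi-x_*\nu$ and $\psi=\chi-i\sigma\nu$. Fix a large $R_0$ and suppose $0\le\mathrm{Im}\,\chi\le\sigma\,\mathrm{Re}\,\nu-R_0$, so that $\mathrm{Im}\,\psi\le-R_0$. By periodicity we may assume $|\mathrm{Re}\,\varphi|\le1$.

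Summing (10) along the orbit of $K_0^{-1}(\varphi,\nu)$ gives, by induction,
$$\psi_j=\psi+j+O(R_0^{-1}),\qquad\nu_j=\nu\,\big(1+O(R_0^{-2})\big).$$
The points $s_j=s_*+\psi_j/\nu_j$ thus stay within $O(R_0^{-2})+o(1)$ of a horizontal line, and they avoid the wedge. They reach the domain of $K_{1/2}$ in $O(q)$ steps. The case $\mathrm{Im}\,\chi\le0$ follows by complex conjugation.

Consequently $\Theta-(\varphi-\nu/2,\nu)$ is holomorphic, periodic in $\chi$, and $O(q)$ on the strip $|\mathrm{Im}\,\chi|\le\sigma\,\mathrm{Re}\,\nu-R_0$. Its $k$th Fourier coefficient is therefore
$$O\big(q\,e^{-2\pi|k|(\sigma\mathrm{Re}\,\nu-R_0)}\big).$$
The harmonics with $|k|\geq2$ sum to $O(W^2/q)$. For real $\chi$, every $|\psi_j|$ is at least of order $q$, and the same summation bounds the difference by $O(1/q)$. This controls the mean and proves (13). The backward passage is treated identically and gives the statement about $\Theta^{-1}$.

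For (14), fix $\psi$ modulo one with $\mathrm{Im}\,\psi=-R_0$, and let $\nu\to\infty$ through real values. Reindex the orbit so that $j=0$ is the collision nearest to $s_*$, and take the corresponding representative of $\psi$. Summing (10) from the starting point gives
$$\psi_j=\psi+j+O(|\psi+j|^{-1})\qquad(j\le0),$$
uniformly in $\nu$. For fixed $j$ we have $s_j\to s_*$. By Lemma 2, the sequence $\psi_j$ converges to the unique inner orbit with $\Phi_-=\psi$.

The factors $\nu_{j+1}/\nu_j$ are $1+O(|\psi+j|^{-3})$, so we may pass to the limit in their product. By Lemma 2 and the chain rule,
$$\frac{\Theta_2}{\nu}\longrightarrow\Big(\prod_{j\in\mathbb Z}\frac{d\psi_{j+1}}{d\psi_j}\Big)^{1/3}=\Big(\frac{dh}{d\psi}\Big)^{1/3}=1+i\gamma e^{-2\pi i\psi}+\cdots .$$
The convergence is bounded, so the Fourier coefficients converge. The coefficient of $e^{-2\pi i\chi}$ in $\Theta_2$ is thus $i\gamma\nu e^{-2\pi\sigma\nu}(1+o(1))$. Adding the conjugate harmonic gives (14). ∎

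By reversibility, the passage from $s=\frac12$ to $s=1$ is $I\Theta^{-1}I$. In the coordinates $K_0$, one full turn $\mathcal P^q$ is therefore
$$M=I\Theta^{-1}I\Theta+(q,0),\qquad IMI=M^{-1}.$$
The image $(\varphi',\nu')$ satisfies $\Theta(-\varphi',\nu')+(q,0)=I\Theta(\varphi,\nu)$. By Lemma 5 it lies at bounded distance from $(\varphi,\nu)$, and (13) gives
$$\begin{aligned}
\varphi'&=\varphi+q-A(\nu)-A(\nu')+O(W),\\
B(\nu')-B(\nu)&=Y_2(\varphi,\nu)-Y_2(-\varphi',\nu')+O(W^2).
\end{aligned}$$
In particular $\nu'-\nu=O(W)$. Replace $\nu$ by the coordinate $p=q-2A(\nu)$. At $p=0$, the difference $Y_2(\varphi)-Y_2(-\varphi)$ is exactly a multiple of $\sin2\pi\varphi$. We obtain
$$\varphi'=\varphi+p+O(W),\qquad p'=p+\mu\sin2\pi\varphi+O(|p|W+W^2),\tag{15}$$
where, by (14),
$$\mu=-4\gamma\varepsilon\,\big(\cos2\pi qx_*+o(1)\big).$$
These estimates hold on every fixed set $|p|\le\Lambda$, $W\le\Lambda$.

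## IV. Structure of the phase space

### A. Invariant circles and islands

We use the KAM theorem in the following form [16]. Let a real-analytic map be reversed by $(\varphi,p)\mapsto(-\varphi,p)$ and be close to $(\varphi+p,p)$ on a fixed complex neighborhood of an annulus. Then invariant graphs fill all of the annulus except a fraction that tends to zero with the perturbation.

By (15), this applies to $M$ on $|p|\le1$, with a perturbation of size $O(\varepsilon)$. The $\mathcal P$-iterates of an invariant graph of $M$ close up into an invariant circle of $\mathcal P$. The bands $|p|\le1$, for all large $q$, cover a collar. The area density is nearly constant on each band and is preserved by $\mathcal P$. This proves (i).

From now on $q\in\mathcal Q$, so that $|\mu|\asymp\varepsilon$. Put $\kappa^2=2\pi|\mu|$.

For each $\varphi_s\in\{0,\frac12\}$, (13) shows that the equation $\Theta_1(\varphi_s,\nu)=\varphi_s-q/2$ has a real solution with $p=O(\varepsilon)$. At this point $I\Theta=\Theta+(q-2\varphi_s,0)$, and the shift is an integer. The point is therefore fixed by $M$, and it gives an orbit of $\mathcal P$ of period $q$.

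Take the fixed point with $\mu\cos2\pi\varphi_s>0$ and translate it to the origin. The map is still reversed by $\varphi\mapsto-\varphi$ and by $\varphi\mapsto1-\varphi$. With
$$S(\varphi)=\frac\kappa\pi\sin\pi\varphi,\qquad\varpi=\kappa e^{\pi|\mathrm{Im}\,\varphi|},$$
we have $\varpi^2\asymp W$, and (15) becomes
$$\begin{gathered}
M(\varphi,p)=\big(\varphi+p+F_1,\ p+SS_\varphi+F_2\big),\\
F_1=O(\varpi^2),\qquad F_2=O(|p|\varpi^2+\varpi^4).
\end{gathered}\tag{16}$$
Both $F_1$ and $F_2$ vanish at the origin.

In the variables $(\varphi,p/\kappa)$, the map is the time-$\kappa$ flow of a fixed pendulum up to an analytic error $O(\kappa^2)$. The multipliers at the two fixed points are $1\pm\kappa+O(\kappa^2)$ and $1\pm i\kappa+O(\kappa^2)$. In each case their product is one, by area preservation. The traces are thus $2\pm\kappa^2(1+o(1))$, which proves (1).

On an annulus of pendulum librations, action-angle variables put $M$ in the form
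$$(\vartheta,j)\mapsto\big(\vartheta+\kappa\omega(j)+O(\kappa^2),\ j+O(\kappa^2)\big),\qquad d\omega/dj\ne0 .$$
Every closed curve around the center meets its image, again by area preservation. Under these hypotheses Moser's small twist theorem [17] gives invariant curves for small $\kappa$. They bound the islands in (iii).

### B. The unstable manifold

**Lemma 6.** *There is $\delta>0$ with the following property for all large $q\in\mathcal Q$. Over a neighborhood of $\{|\mathrm{Re}\,\varphi|\le\frac12,\ \varpi<\delta\}$, the complex unstable manifold of the origin contains a holomorphic graph $p=V(\varphi)$. The function $V$ is real for real $\varphi$, and $V=S\,(1+O(\varpi))$ uniformly in $q$.*

*Proof.* For $|\mathrm{Re}\,\varphi|\le\frac34$, $\varpi\le1$ and $|p|\le2|S|$, we have
$$F_1=O(\varpi|S|),\qquad F_2=O(\varpi^2|S|).$$
For $|\varphi|\ge\frac14$ this follows from $|S|\asymp\varpi$. For smaller $\varphi$ it follows from the Schwarz lemma in the variables $(\varphi,p/\kappa)$. Since $M^{-1}=IMI$, the inverse has increments $-p+O(\varpi|S|)$ and $-SS_\varphi+O(\varpi^2|S|)$. For $\mathcal H=p^2-S^2$ the leading terms cancel, leaving
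$$\mathcal H-\mathcal H\circ M^{-1}=O(\varpi^2|S|^2).\tag{17}$$

Put $\lambda=\log\tan(\pi\varphi/2)$. Then $d\lambda/d\varphi=\kappa/S$ and $S=\kappa/(\pi\cosh\lambda)$, and the strip $|\mathrm{Re}\,\varphi|\le\frac12$ becomes $\mathrm{Re}\,\lambda\le0$. Let $d$ be the smaller of $1$ and the distance from $\lambda$ to the zeros of $\cosh$. For $\mathrm{Re}\,\lambda\le\kappa$,
$$\varpi\asymp\kappa/d,\qquad|S|\asymp\kappa e^{\mathrm{Re}\,\lambda}/d .$$

Fix $\varphi_0\ne0$ with $\mathrm{Re}\,\lambda_0<\kappa$ and $\varpi_0<\delta$. Given a sequence $(u_j)_{j\ge0}$ with $\sup|u_j|<\frac1{10}$, define recursively
$$p_j=S(\varphi_j)(1+u_j),\qquad\varphi_{j+1}=\text{first component of }M^{-1}(\varphi_j,p_j).$$
As long as $\varpi_j$ is small,
$$\lambda_{j+1}-\lambda_j=-\kappa\,\big(1+u_j+O(\varpi_j)\big)$$
lies within $\kappa/5$ of $-\kappa$. So the points $\lambda_j$ move to the left in a narrow cone. The zeros of $\cosh$ are imaginary, and $d_0\gg\kappa$ when $\delta$ is small. By induction, $\varpi_j=O(\delta)$ for all $j$, and
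$$d_{i+k}\ge c\min(1,\,d_i+k\kappa),\qquad|S(\varphi_{i+k})|\le C|S(\varphi_i)|\,e^{-k\kappa/2},$$
with constants independent of $q$ and $\delta$. It follows from (17) that
$$\mathcal E_i:=\sum_{j\ge i}(\mathcal H-\mathcal H\circ M^{-1})(\varphi_j,p_j)
=O\Big(|S(\varphi_i)|^2\sum_{k\ge0}\frac{\kappa^2e^{-k\kappa}}{\min(1,d_i+k\kappa)^2}\Big)
=O\big(\varpi_i|S(\varphi_i)|^2\big).$$

Define
$$\tilde u_i=\big(1+\mathcal E_i/S(\varphi_i)^2\big)^{1/2}-1=O(\varpi_i).$$
The map $u\mapsto\tilde u$ is holomorphic from the ball of radius $\frac1{10}$ in the space of bounded sequences into a ball of radius $O(\delta)$. For small $\delta$, Cauchy's estimate makes it a contraction of the ball of radius $\frac1{20}$. Its fixed point is holomorphic in $\varphi_0$ and real for real $\varphi_0$.

At the fixed point, $\mathcal H(\varphi_i,p_i)=\mathcal E_i$ for every $i$. Hence $M^{-1}(\varphi_i,p_i)$ and $(\varphi_{i+1},p_{i+1})$ have the same $\varphi$ and the same $p^2$. Both values of $p$ are relatively close to $S(\varphi_{i+1})$, so the two points coincide. The sequence is thus a backward orbit converging to the origin. Take $V(\varphi_0)=S(\varphi_0)(1+u_0)$; the singularity at $\varphi_0=0$ is removable. ∎

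### C. Horseshoes

By reversibility, the stable manifolds of the points $(\pm1,0)$ contain the graphs $p=V(\pm1-\varphi)$. On the cylinder $\varphi\bmod1$, both points are the origin. The two unstable branches therefore form separatrix connections exactly when
$$V(\varphi)=V(1-\varphi)\ \text{ near }\tfrac12,\qquad V(\varphi)=V(-1-\varphi)\ \text{ near }-\tfrac12.\tag{18}$$

**Lemma 7.** *For all large $q\in\mathcal Q$, at least one of the identities (18) fails.*

*Proof.* Suppose both hold for infinitely many $q$. They continue analytically along the lines $\mathrm{Re}\,\varphi=\pm\frac12$. They then extend $V$ to a holomorphic function of period two on the whole strip $\varpi<\delta$. The function $S$ obeys the same identities, so $V-S=O(\varpi^2)$ throughout this strip. The graph of $V$ is invariant near the origin, where it is the local unstable manifold. By the identity theorem, $M$ maps the part of the graph over $\varpi<\delta/2$ into the graph.

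Introduce
$$\zeta=\frac{i\kappa}{2\pi}e^{-i\pi\varphi},\qquad\text{so that}\qquad S=\zeta+\frac{\kappa^2}{4\pi^2\zeta}.$$
For $\mathrm{Im}\,\varphi\ge0$ we have $|\zeta|=\varpi/2\pi$. Fix any $\Lambda$. On $\kappa/2\pi\le|\zeta|\le\Lambda$, $|p|\le\Lambda$, equation (16) and reversibility give
$$M^{\pm1}(\zeta,p)=\big(\zeta e^{\mp i\pi p+O(\zeta^2)},\ p+O(\zeta^2)\big),$$
with constants that depend on $\Lambda$ but not on $q$.

As $q\to\infty$ we have $\kappa\to0$. By Montel's theorem, $M$, $M^{-1}$ and $V$ converge locally uniformly for $\zeta\neq0$ along a subsequence. The bounds show that the singularities of the limits at $\zeta=0$ are removable. We obtain a holomorphic automorphism $M_\infty$ of $\mathbb C^2$ and an invariant germ of a curve, $p=\zeta+O(\zeta^2)$. On this curve $M_\infty$ acts as
$$\zeta\mapsto\zeta-i\pi\zeta^2+O(\zeta^3).\tag{19}$$

Let $\mathcal S$ be the maximal analytic continuation of this germ, that is, its connected component in the space of germs of smooth holomorphic curves in $\mathbb C^2$. It is a Riemann surface immersed in $\mathbb C^2$, and $M_\infty$ induces an automorphism of it. By (19), this automorphism has a fixed point with multiplier one and is not the identity.

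Lift the automorphism to the universal cover so that it fixes a point. Neither the disc nor the plane has such an automorphism. Hence $\mathcal S$ is the Riemann sphere. But the sphere admits no nonconstant holomorphic map to $\mathbb C^2$, which is a contradiction. ∎

The difference $V(\varphi)-V(\pm1-\varphi)$ is analytic and odd about $\varphi=\pm\frac12$. Unless it vanishes identically, it changes sign there. By Lemma 7, the stable and unstable manifolds therefore cross topologically. This completes (iii).

Burns and Weiss [18] proved that a diffeomorphism has positive topological entropy if a hyperbolic periodic point has a topologically crossing homoclinic point. Apply this to $M$ on an annulus bounded by two invariant circles, one on each side of $p=0$.

On the cylinder, $M$ represents a first-return map of $\mathcal P$ with return time $q+O(1)$. The variational principle and Abramov's formula then give an ergodic measure of $\mathcal P$ with positive entropy, supported in $y=O(1/q)$. By Katok's theorem [19], a smooth surface diffeomorphism has hyperbolic horseshoes arbitrarily near the support of such a measure. Letting $q\to\infty$ places a horseshoe in every collar. Finally, an invariant real-analytic function on a connected surface containing a horseshoe is constant [20]. This proves (ii) and completes the proof of the Theorem.

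## V. Conclusions & Outlook

Regular and chaotic motion coexist in the conic billiard at all parameters $0<\theta<\pi/2$, $0<|\ell|<1$. The apparent ergodicity seen in [1] cannot be exact, since a collar of the section is almost filled by invariant circles. The regular appearance at large $\ell$ also hides horseshoes, and (1) shows how small the corresponding resonances become. The range of $\ell$ cannot be enlarged. At $\ell=0$ the system is the wedge, which has both integrable and ergodic cases, and at $|\ell|=1$ the section is a single point.

The argument does not show that the chaotic orbits occupy positive area. Nor does it give an explicit period beyond which (iii) holds, or the width of the regular collar as $\ell\to0$. These questions remain open. The inner map (11) arises at any simple complex zero of the normal force, so the method should extend to other surfaces of revolution once the analogue of Lemma 1 is known.

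## Appendix: Construction of the coordinates $K_a$

We solve a difference equation by splitting its right side with Cauchy integrals, following the method of [13].

Let $\Omega$ be the open rhombus with vertices $\pm\delta_0/2$ and $\pm iH$, where $H=\sigma+3\delta_0/4$. Let $\Gamma_+$ and $\Gamma_-$ be the right and left halves of its boundary. Let $\mathcal C$ be a sufficiently narrow closed sector about the positive axis. The weight
$$g(z)=e^{-z^2}(z^2+H^2)^{1/2}$$
is holomorphic and nonzero off the vertical rays running outward from $\pm iH$. For a bounded holomorphic function $b$ on $\Omega$, put
$$b_\pm(z)=\frac{g(z)}{2\pi i}\int_{\Gamma_\pm}\frac{b(\zeta)\,d\zeta}{g(\zeta)(\zeta-z)} .$$
Then $b=b_++b_-$ on $\Omega$, and $b_\pm$ is holomorphic on $\Omega\mp\mathcal C$. We claim that on this set
$$|b_\pm(z)|\le C\|b\|_\infty e^{-|z|^2/2}.$$

For $b_+$ and $\mathrm{Re}\,z\le0$, only the tips $\pm iH$ need attention. If $\zeta\in\Gamma_+$ and $z$ lie at distances $l$ and $l'$ from a tip, then $|\zeta-z|\ge c(l+l')$. The bound follows from
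$$\sqrt{l'}\int_0^\infty\frac{dl}{\sqrt l\,(l+l')}=\pi .$$
The same argument bounds $b_-$ for $\mathrm{Re}\,z\ge0$. The remaining points lie in $\Omega$, where $b_\pm=b-b_\mp$. This proves the claim.

For small nonzero $y\in\mathcal C$, define
$$(\mathcal G_yb)(z)=\sum_{j\ge1}b_+(z-jy)-\sum_{j\ge0}b_-(z+jy).$$
This function solves $u(z+y)-u(z)=b(z)$. The operator $\mathcal G_y$ has norm $O(1/|y|)$, depends holomorphically on $y$, and preserves reality.

By (6), in the variables $(\varphi,\nu)$ we have
$$\mathcal P(\varphi,\nu)=(\varphi+1,\nu)+Z(\varphi,\nu),\qquad Z=O(|\nu|^{-2}),$$
for $z=\varphi/\nu$ near $\overline\Omega$. Cauchy's estimates give the same bound for the derivatives of $Z$. The equation
$$u=\mathcal G_{1/\nu}\big[Z\circ(\mathrm{id}+u)\big]$$
is therefore a contraction on the unit ball of bounded holomorphic functions of $z\in\Omega$. Its solution is $O(1/|\nu|)$ and holomorphic in $\nu$. By construction, $\mathrm{id}+u$ conjugates the translation $\varphi\mapsto\varphi+1$ to $\mathcal P$.

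On a slightly smaller domain the derivative of $u$ is also $O(1/|\nu|)$. So $\mathrm{id}+u$ has an inverse $K=\mathrm{id}+O(1/|\nu|)$, which satisfies $K\mathcal P=K+(1,0)$. Since $I\mathcal P=\mathcal P^{-1}I$, the map $IKI$ satisfies the same equation. The average $K_a=\frac12(K+IKI)$ then has all the properties stated in Lemma 4. ∎
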